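\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf The transition relation for a weak dispersive shock without modulation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Gurevich--Meshcherkin--El transition relation for weak dispersive shocks, with an error bound, for solutions of the Euler--Korteweg equations. The pressure and the capillarity are general, so defocusing Schr\"odinger equations with any nonlinearity are included. We assume neither integrability nor a modulation (Whitham) description. For a step of size $\Delta$ the error is $O(A\Delta^3+\Delta^2/t)$, where $A$ is the largest density excursion. The Rankine--Hugoniot prediction differs at order $\Delta^3$. With no hypothesis on $A$, the error is $o(\Delta^3)$ for $\Delta^{-3/2}\le t\ll\Delta^{-3}$. If $A=O(\Delta)$, it is $O(\Delta^4)$ for all large times. In that case we also prove the ``entropy'' inequalities, show that the transition has width of order $\Delta t$, and find pressure laws for which a fourth-order error must occur.
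\end{abstract}

\section{Introduction}

When a compression wave breaks in a medium with dispersion and no dissipation, a widening zone of rapid oscillations takes the place of a discontinuity. Such dispersive shocks are seen in superfluids, nonlinear optics, plasmas and shallow water. If the medium carries waves in two directions, the first question is which pairs of constant states the zone can join. The Rankine--Hugoniot conditions do not answer it, because a widening zone stores mass and momentum.

Gurevich and Meshcherkin \cite{gm} proposed that the Riemann invariant of the opposite family takes equal values on the two sides. El \cite{el}, building on \cite{ekt}, made this relation the first of three transition conditions. The other two are formulas for the edge speeds and a set of ``entropy'' inequalities. His derivation avoids integrability but rests on two assumptions: the solution is described by a self-similar single-phase solution of the Whitham equations, as in \cite{gp}, and those equations are hyperbolic. The method has since been developed and widely applied within the same framework \cite{hoefer,eh,kam}.

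Rigorous results are much more limited. For the cubic Schr\"odinger equation the step problem has been solved by inverse scattering \cite{jenkins,wy}. For general systems of Korteweg type, Benzoni-Gavage, Mietka and Rodrigues \cite{bmr} analysed the harmonic and soliton limits of the Whitham equations. They note that El's construction is hard to justify without Riemann invariants, and call its validity a key problem. Long-wave theorems for non-integrable systems \cite{cr,bc} concern times of order $\Delta^{-3/2}$ for waves of size $\Delta$, which is when a dispersive shock only begins to form. We know of no proof of the transition relation for a non-integrable equation, to any accuracy that separates it from the Rankine--Hugoniot relation.

In this paper we remove both of El's assumptions for weak shocks in the Euler--Korteweg system. For solutions of the dispersive equations themselves we obtain

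(i) the transition relation with error $O(A\Delta^3+\Delta^2/t)$, for any small step and with no upper limit on $t$, provided the density excursion $A$ is small (Theorem 1);

(ii) an error $o(\Delta^3)$ for $\Delta^{-3/2}\le t\ll\Delta^{-3}$ with no hypothesis on $A$ (Theorem 2);

(iii) the ``entropy'' inequalities and two-sided bounds on the width of the transition, when $A=O(\Delta)$ (Theorem 3);

(iv) under the same amplitude bound, a lower bound of order $\Delta^4$ on the error for suitable pressure laws (Theorem 4).

The mechanism is as follows. A classical shock would dissipate energy at a rate of order $\Delta^3$. Here this energy stays in the oscillations (cf.\ \cite{ak}), and their mean pressure shifts the state behind the shock at order $\Delta^3$. The shift depends on where the energy goes. We show that the conservation laws alone determine this accurately enough.

Several tools are borrowed. We compare the solution with a signed sum over the branches of an overturned wave. This object is due to Brenier \cite{brenier} for scalar laws, and it is the zero-dispersion limit of the Benjamin--Ono equation \cite{mx,gerard}. We also use relative energy (see \cite{glt} for Korteweg fluids), the difference of energy and momentum as in \cite{cr,bgss}, monotonicity of a localised momentum as in \cite{mm,bgs}, and the div--curl structure of \cite{tartar}.

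\section{Decay of a step in capillary hydrodynamics}

\subsection{Setting}

We consider the system for $U=(\rho,u)$
\begin{equation}\label{ek}
\rho_t+(\rho u)_x=0,\qquad u_t+\big(\tfrac12u^2+h(\rho)+B\big)_x=0,\qquad
B=\tfrac12K'\rho_x^2-(K\rho_x)_x ,
\end{equation}
where $h(\rho)$ and $K(\rho)$ are smooth, $h'>0$ and $K>0$. The pressure $p$ and the sound speed $c$ are given by $p'=c^2=\rho h'$. The dispersionless limit $B=0$ has Riemann invariants and characteristic speeds
\[
r,\,l=u\pm\int^\rho\frac{c}{\rho}\,d\rho,\qquad V_r,\,V_l=u\pm c .
\]

Let $U^-$ and $U^+$ be nearby constant states. The transition relation of \cite{gm,el} predicts that a step between them leaves behind the intermediate state $U^m$ defined by
\begin{equation}\label{GM}
r(U^m)=r(U^-),\qquad l(U^m)=l(U^+),
\end{equation}
whether the two waves are rarefactions or dispersive shocks. By a Galilean boost, a change of units and a shift of $h$ we arrange that $U^m=(1,0)$, $c(1)=1$ and $h(1)=0$. We put
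\[
\Delta=|\rho^+-1|+|\rho^--1|,\qquad \gamma=\tfrac12\big(3+h''(1)\big).
\]
Here $\gamma=(\rho c)'(1)$ is the derivative $dV_r/d\rho$ along $l=\mathrm{const}$.

The initial data are smooth and satisfy
\begin{equation}\label{data}
U(x,0)=U^\pm\ \text{ for }\pm x\ge1,\qquad |U_x(x,0)|\le C_0\Delta .
\end{equation}
A {\it solution on} $[0,T]$ is a smooth solution with $\rho>0$ and $U-U(\cdot,0)\in C([0,T];H^3)$. For such a solution we set
\[
A=\Delta+\sup_{x\in\mathbb R,\ t\le T}|\rho-1|,\qquad \eta=A\Delta^3+\Delta^2/T .
\]
Constants may depend on $h$, $K$, $C_0$ and on fixed test functions, but never on $\Delta$ or $T$. Integrals over unbounded intervals are improper integrals.

\subsection{The overturned fan}

Let $\Gamma$ be the path from $U^-$ to $U^m$ along $r=\mathrm{const}$, followed by the path from $U^m$ to $U^+$ along $l=\mathrm{const}$. Put $V=V_l$ on the first arc and $V=V_r$ on the second. For any function $g$ of the state define
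\begin{equation}\label{star}
g^*(x,t)=g(U^-)+\int_\Gamma \mathbf 1_{\{Vt<x\}}\,dg .
\end{equation}
In a rarefaction this is the value of $g$ in the usual fan. In a compression it is the alternating sum over the three branches of the overturned fan.

If $g_t+q_x=0$ is a conservation law for smooth dispersionless flows, then $dq=V\,dg$ on $\Gamma$, because $\Gamma$ is tangent to an eigenvector with eigenvalue $V$. Differentiating (\ref{star}) gives
\begin{equation}\label{starlaw}
g^*_t+q^*_x=0
\end{equation}
in the sense of distributions. So, unlike a shock, the overturned fan respects all the conservation laws at once.

\medskip\noindent{\bf Theorem 1.} {\it There is $A_0>0$ such that the following holds for every solution on $[0,T]$ with $T\ge\Delta^{-3/2}$ and $A\le A_0$. If $\varphi$ is smooth and $\varphi'$ has compact support, then
\begin{equation}\label{main}
\Big|\int\varphi(\xi)\{U(\xi T,T)-U^*(\xi,1)\}\,d\xi\Big|
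\le C\eta+C\big(|\varphi(1)|+|\varphi(-1)|\big)\frac{\Delta}{T}.
\end{equation}
Suppose also that $\varphi\ge0$ is supported in $(-1,1)$ and has integral one, and put $\langle U\rangle=\int\varphi(\xi)U(\xi T,T)\,d\xi$. Then, for small $\Delta$,
\begin{equation}\label{plateau}
|l(\langle U\rangle)-l(U^+)|+|r(\langle U\rangle)-r(U^-)|
+\int\varphi\,|U(\xi T,T)-U^m|^2d\xi\le C\eta .
\end{equation}}

\noindent{\bf Remark.} On the Hugoniot locus, $|\delta u/\delta(1/\rho)|$ is the root mean square of $\rho c$ with respect to $1/\rho$. On the curve $l=\mathrm{const}$ it is the mean of $\rho c$. Hence $l$ changes by $\gamma^2|\delta\rho|^3/24+O(|\delta\rho|^4)$ across a classical shock with density jump $\delta\rho$. If $\gamma\ne0$ and $|\delta\rho|$ is comparable to $\Delta$, an error $o(\Delta^3)$ in (\ref{plateau}) therefore rules out the Rankine--Hugoniot relation.

\section{Derivation of the transition relation}

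\subsection{Conservation laws}

We measure $x$ and $t$ in units of $T$. Then $0\le t\le1$, and $K$ is replaced by $\epsilon^2K$ with $\epsilon=1/T\le\Delta^{3/2}$. Note that $\eta\ge\Delta^4+\epsilon\Delta^2$. Put
\[
n=\rho-1,\quad a=\tfrac12(n+u),\quad b=\tfrac12(n-u),\quad z=(a,b),\quad
D=\tfrac12\epsilon^2K\rho_x^2 ,
\]
and $\hat h(n)=h(1+n)-n=O(n^2)$. We shall use the quantities
\begin{align*}
f_\pm&=\tfrac12\big(\tfrac12u^2+\hat h\pm nu\big), & P&=nu=a^2-b^2,\\
H&=a^2+b^2+N, & N&=\tfrac12nu^2+\textstyle\int_0^n\hat h(s)\,ds,\\
Q&=a^2+b^2+N_1, & N_1&=nu^2+\textstyle\int_0^n s\,\hat h'(s)\,ds .
\end{align*}
The energy density is $H+D$, and $P$ is the difference of the conserved densities $\rho u$ and $u$. With $\Pi(n)=\int_1^{1+n}K\,d\rho$, the dispersive fluxes are
\begin{equation}\label{BS}
B=\frac{K'}{K}D-\epsilon^2\Pi(n)_{xx},\qquad
S=nB+D=\Big(3+\frac{nK'}{K}\Big)D-(\epsilon^2nK\rho_x)_x .
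\end{equation}

Write $[g]=g(U)-g^*$. Subtracting (\ref{starlaw}) from the conservation laws of (\ref{ek}) gives
\begin{gather}
[a]_t+\big([a]+[f_+]+\tfrac12B\big)_x=0,\qquad
[b]_t-\big([b]+[f_-]+\tfrac12B\big)_x=0,\label{ab}\\
[P]_t+\big([Q]+S\big)_x=0,\label{P}\\
\int\big([H]+D\big)\,dx=\mathrm{const}=O(\epsilon\Delta^2).\label{E}
\end{gather}
The flux differences in all four laws vanish as $|x|\to\infty$, uniformly in $t$. Hence the integral in (\ref{E}) exists, and so does the potential $Z=(Z_a,Z_b)=\int_{-\infty}^x[z]\,dx$. It satisfies
\begin{equation}\label{Z}
(\partial_t+\partial_x)Z_a=-[f_+]-\tfrac12B,\qquad
(\partial_t-\partial_x)Z_b=[f_-]+\tfrac12B,
\end{equation}
and $Z=O(\epsilon\Delta)$ both at $t=0$ and at $x=+\infty$. We write $Z_n=Z_a+Z_b$.

Let $\bar z$ equal $z^-$, $0$, $z^+$ for $x<-t$, $|x|<t$, $x>t$ respectively, and let $\tilde z=z-\bar z$. For every $g$ we have $g^*=g(\bar z)$ outside the two {\it layers} $|x\mp t|\le C\Delta t$. Also, $b$ has variation $O(\Delta^2)$ on the second arc of $\Gamma$, and $a$ has variation $O(\Delta^2)$ on the first. We decompose
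\begin{equation}\label{dec}
[g]=\nabla g(\bar z)\cdot\tilde z+R_g+\big(g(\bar z)-g^*\big),
\end{equation}
where $R_g$ is the Taylor remainder.

Call $g$ {\it quadratic} if it is a linear combination of $u^2$, $nu$ and a smooth function of $n$ that is $O(n^2)$. Then
\[
|\nabla g(\bar z)|\le C\Delta,\qquad |R_g|\le C|\tilde z|^2,\qquad \|g(\bar z)-g^*\|_{L^1}\le C\Delta^3 .
\]
Call $g$ {\it cubic} if it is a combination of $nu^2$ and a smooth function of $n$ that is $O(n^3)$. The three bounds are then $C\Delta^2$, $CA|\tilde z|^2$ and $C\Delta^4$. No bound on $\sup|u|$ is needed, since the remainder for $nu^2$ is $n\tilde u^2+2\bar u\tilde n\tilde u$.

Finally, $\|w\|$ denotes $\sup|w|$ plus the total variation of $w(x)$, and $\theta_L$ is a standard even mollifier of radius $L$.

\subsection{Energy of the oscillations}

{\bf Lemma 1.} {\it For $0\le t\le1$,
\begin{gather}
\int(|\tilde z|^2+D)\,dx\le C\Delta^3,\qquad |Z|\le C\Delta^2,\qquad
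\Big|\int w\tilde z\,dx\Big|\le C\Delta^2\|w\|,\label{L1a}\\
\Big|\int w[g]\,dx\Big|\le
\begin{cases}C\Delta^3\|w\|,& g\text{ quadratic},\\ CA\Delta^3\|w\|,& g\text{ cubic}.\end{cases}\label{L1b}
\end{gather}
If $w$ is supported in an interval of bounded length, then also}
\begin{equation}\label{L1c}
\Big|\int wZ\,dx\Big|\le C(\Delta^3+\epsilon\Delta)\|w\| .
\end{equation}

\noindent{\it Proof.} Let $X=\sup_t\int(|\tilde z|^2+D)\,dx$ and $\zeta=\sup|Z|$. Both are finite. Since $\tilde z-Z_x=z^*-\bar z$ has $L^1$ norm $O(\Delta^2)$, integration by parts gives
\[
\Big|\int w\tilde z\,dx\Big|\le C(\zeta+\Delta^2)\|w\| .
\]
For small $A_0$ we have $R_H\ge\frac12|\tilde z|^2$. So (\ref{E}) and (\ref{dec}) give $X\le C(\Delta^3+\Delta\zeta)$.

Take $L=R\Delta$ with $R\ge1$. On any interval $I$ of length $2L$,
\[
\int_I|[z]|\le C(\Delta^2+\sqrt{LX}),\quad
\int_I|n|\le C(\Delta L+\sqrt{LX}),\quad
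\int_I\big(|[f_\pm]|+D\big)\le C(\Delta^2L+X).
\]
The first bound controls $Z-\theta_L*Z$. To control $\theta_L*Z$, we mollify (\ref{Z}), use (\ref{BS}) and integrate along the characteristics. Since $\epsilon^2\le\Delta^3\le L^3$,
\[
\zeta\le C\Big(\Delta^2+\sqrt{LX}+\frac XL+\frac{\epsilon^2}{L^3}(\Delta L+\sqrt{LX})\Big)
\le C\Big(\Delta^2+\sqrt{LX}+\frac XL\Big),
\]
with $C$ independent of $R$. Thus $X\le C(\Delta^3+\sqrt{R\Delta^3X}+X/R)$. Fixing $R$ large gives (\ref{L1a}), and then (\ref{L1b}) follows from (\ref{dec}).

In (\ref{L1c}), replacing $w$ by $w_\Delta=\theta_\Delta*w$ costs at most $C\Delta\zeta\|w\|$. We test (\ref{Z}) with $w_\Delta$ transported at speed $\pm1$. The initial value contributes $O(\epsilon\Delta)\|w\|$. The terms $[f_\pm]$ and $D$ contribute $O(\Delta^3)\|w\|$. The remaining term is at most
\[
C\epsilon^2\Delta^{-2}\|w\|\sup_{t,\ |I|=2\Delta}\int_I|n|\le C\epsilon^2\|w\|\le C\Delta^3\|w\|.\qquad\Box
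\]

\subsection{Separation of the two wave families}

We next show that almost none of this energy is in short waves or in waves running the wrong way. Let $\chi(x)=\tanh\big(x/(R_1\epsilon)\big)$, where $R_1$ is a large fixed constant.

\medskip\noindent{\bf Lemma 2.} {\it We have
\begin{gather}
\sup_t\int\{(1-\chi)\tilde a^2+(1+\chi)\tilde b^2+D\}\,dx
+\int_0^1\!\!\int\chi'(|z|^2+D)\,dx\,dt\le C\eta,\label{L2a}\\
\Big|\int w(1-\chi)[a^2]\,dx\Big|+\Big|\int w(1+\chi)[b^2]\,dx\Big|\le C\eta\|w\| .\label{L2b}
\end{gather}}

\noindent{\it Proof.} Since $|\chi''|\le2\chi'/(R_1\epsilon)$, we have $|\chi''\epsilon^2nK\rho_x|\le CR_1^{-1}\chi'(|z|^2+D)$. For $R_1$ large and $A_0$ small, (\ref{BS}) therefore gives
\[
\int\chi'(Q+S)\,dx\ge\tfrac12\int\chi'(|z|^2+D)\,dx .
\]
The function $Q^*$ is $O(\Delta^2)$ and vanishes for $|x|<t/2$, so $\iint\chi'|Q^*|\le C\epsilon\Delta^2$. We test (\ref{P}) with $\chi$ and subtract the result from (\ref{E}):
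\begin{equation}\label{mon}
\int\{(1-\chi)[a^2]+(1+\chi)[b^2]+[N]+D\}\,dx
+\tfrac12\int_0^t\!\!\int\chi'(|z|^2+D)\le C\epsilon\Delta^2 .
\end{equation}
The term $[N]$ contributes $O(\eta)$ by (\ref{L1b}).

Let $Y(t)$ be the first integral in (\ref{L2a}). We have $[b^2]-\tilde b^2=2\bar b\tilde b+\bar b^2-(b^2)^*$. On $x>0$ we use (\ref{L1a}), together with $\bar b=O(\Delta^2)$ and $(b^2)^*=O(\Delta^4)$. On $x<0$ we use the Cauchy--Schwarz inequality and $\int_{-\infty}^0(1+\chi)\,dx\le C\epsilon$. This gives
\[
\Big|\int w(1+\chi)\big([b^2]-\tilde b^2\big)dx\Big|
\le C\|w\|\big(\Delta^4+\epsilon\Delta^2+\Delta\sqrt{\epsilon Y}\big).
\]
The same holds for $a$ with weight $1-\chi$. Taking $w=1$ in these bounds, we get $Y\le C(\eta+\sqrt{\eta Y})$ from (\ref{mon}). Both claims follow. \hfill$\Box$

\subsection{Mean values of the quadratic terms}

Lemma 1 determines the quadratic means only up to $O(\Delta^3)$. We now improve this to $O(\eta)$.

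\medskip\noindent{\bf Lemma 3.} {\it If $\varphi$ is smooth and $\varphi'$ has compact support, then $\int\varphi[a^2]\,dx$ and $\int\varphi[b^2]\,dx$ are $O(\eta)$, uniformly in $t$ and under translations of $\varphi$.}

\medskip\noindent{\it Proof.} Put $\chi_+=(1+\chi)/2$. Then $[a^2]=\chi_+[P]+\chi_+[b^2]+(1-\chi_+)[a^2]$, and by (\ref{L2b}) only the first term needs attention. For $0\le s\le t$, with $\varphi$ evaluated at $x+t-s$, equation (\ref{P}) gives
\[
\frac{d}{ds}\int\chi_+\varphi[P]
=\int\chi_+\varphi'\big(2[b^2]+[N_1]\big)+\int\chi_+'\varphi[Q]+\int(\chi_+\varphi)_xS .
\]
The first term is $O(\eta)$ by (\ref{L1b}) and (\ref{L2b}). The time integral of the second is $O(\eta)$ by (\ref{L2a}) and the bound on $\iint\chi'|Q^*|$. After an integration by parts, the third is bounded by
\[
C\int\chi'(|z|^2+D)+C\int D+C\epsilon\int|\varphi''n|\,D^{1/2}.
\]
The last of these terms is $O(\epsilon\Delta\eta^{1/2})=O(\eta)$, and (\ref{L2a}) covers the others. The initial value is $O(\epsilon\Delta^2)$. The case of $[b^2]$ is symmetric. \hfill$\Box$

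\medskip
The Cauchy--Schwarz inequality is too weak for the product $ab$. There we use the fact that the two families cross each other.

\medskip\noindent{\bf Lemma 4.} {\it If $w(x,t)$ is smooth with bounded support, then $\int_0^1\!\int w[ab]\,dx\,dt=O(\eta)$.}

\medskip\noindent{\it Proof.} Define the Lipschitz function $\Psi^*$ by $\Psi^*_x=n^*$, $\Psi^*_t=-(\rho u)^*$, $\Psi^*(0,0)=0$. Put $\Psi=\Psi^*+Z_n$, so that $\Psi_x=n$ and $\Psi_t=-\rho u$. Let $J=\frac12u^2+h=n+J_2$, where $J_2$ is quadratic. Testing the equation for $u$ with $w\Psi$ gives
\begin{equation}\label{int}
\iint w(nJ-\rho u^2)=\int w\Psi u\,dx\Big|_{t=0}^{t=1}
-\iint\Psi(w_tu+w_xJ)-\iint(w\Psi)_xB .
\end{equation}
By (\ref{starlaw}), the same identity holds for the starred fields, with $B=0$ and with $n^*J^*-(\rho u)^*u^*$ on the left. We subtract the two identities.

On the left, $nJ-\rho u^2=4ab+N_2$, where $N_2=n\hat h-\frac12nu^2$ is cubic. The functions $(4ab+N_2)^*$ and $n^*J^*-(\rho u)^*u^*=4a^*b^*+O(\Delta^3)$ agree outside the layers. Inside them both are $O(\Delta^3)$, because one of $a$, $b$ has size and variation $O(\Delta^2)$ on each arc. So the difference of the left sides is $4\iint w[ab]+O(\eta)$.

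On the right, $\Psi=O(\Delta)$ on the support of $w$, and $(w\Psi)_{xx}=w\rho_x+2w_xn+w_{xx}\Psi$. After one integration by parts, the term with $B$ is $O(\eta+\epsilon\Delta\eta^{1/2})=O(\eta)$. It remains to integrate
\[
\Psi^*[u]+Z_nu^*+Z_n[u]\qquad\text{and}\qquad \Psi^*[J]+Z_nJ^*+Z_n[J]
\]
at a fixed time against a smooth compactly supported weight $v$.

(a) We have $\int v\Psi^*[z]=-\int(v\Psi^*)_xZ$. The norms $\|(v\Psi^*)_x\|$, $\|vu^*\|$ and $\|vJ^*\|$ are $O(\Delta)$. By (\ref{L1c}), the terms $\Psi^*[u]$, $\Psi^*[n]$, $Z_nu^*$ and $Z_nJ^*$ give $O(\Delta^4+\epsilon\Delta^2)$.

(b) The term $\Psi^*[J_2]$ gives $O(\Delta^4)$ by (\ref{L1b}). So does $Z_n[J_2]$, since $[J_2]=O(\Delta^2)$ in $L^1_{\rm loc}$.

(c) We have $\int vZ_n[n]=-\frac12\int v_xZ_n^2=O(\Delta^4)$.

(d) In $Z_n[u]$ we write $[u]=\chi[n]+(1-\chi)[a]-(1+\chi)[b]$. The first part is treated as in (c), with $v\chi$ in place of $v$. By (\ref{L1a}) and (\ref{L2a}), the other two give $O\big(\Delta^2(\eta^{1/2}+\Delta^2)\big)=O(\eta)$. \hfill$\Box$

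\medskip\noindent{\bf Remark.} The constants in Lemmas 1--4 depend on $h$ only through a bound for $|h''|$ on $|\rho-1|\le A$. Indeed, we used at most two derivatives of $f_\pm$, $J_2$, $N$, $N_1$, $N_2$, and the estimate $c=1+O(n)$.

\subsection{Proof of Theorem 1}

By (\ref{ab}),
\begin{equation}\label{dual}
\int\varphi[b]\,dx\Big|_{t=1}=\int\varphi(x-1)[b](x,0)\,dx
-\int_0^1\!\!\int\varphi'(x+t-1)\big([f_-]+\tfrac12B\big)\,dx\,dt .
\end{equation}
The first term on the right is $O(|\varphi(-1)|\epsilon\Delta+\epsilon^2\Delta)$, and $\epsilon^2\Delta\le\Delta^4$. The function $f_-$ is a combination of $a^2$, $ab$, $b^2$ and a cubic function. It contributes $O(\eta)$ by Lemmas 3 and 4 and (\ref{L1b}). By (\ref{BS}) and (\ref{L2a}), $B$ contributes $O(\eta+\epsilon^2\Delta)$. The same argument applies to $a$, which proves (\ref{main}).

If $\varphi$ is supported in $(-1,1)$ and $\Delta$ is small, then $g^*(\cdot,1)=g(U^m)$ on the support of $\varphi$, for every $g$. So (\ref{plateau}) follows from (\ref{GM}), (\ref{main}) and Lemma 3. \hfill$\Box$

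\section{A priori control of the amplitude}

{\bf Theorem 2.} {\it There is $c_0>0$ such that, for small $\Delta$ and $\Delta^{-3/2}\le T\le c_0\Delta^{-3}$, every solution on $[0,T]$ has $A\le A_0$. It satisfies (\ref{main}) and (\ref{plateau}) with
\begin{equation}\label{uncond}
\eta\le C\Delta^3\Big\{(\Delta^3T)^{2/3}+\frac1{\Delta T}\Big\}.
\end{equation}
If $K=1/(4\rho)$, such a solution exists for all data (\ref{data}).}

\medskip\noindent{\it Proof.} Lemmas 1 and 2 hold, with the same proofs, on any initial time interval on which $A\le A_0$. The function $(|n|-\Delta)_+$ lies in $H^1$ and is at most $|\tilde n|$. Hence on such an interval
\[
\sup(|n|-\Delta)_+^4\le\|\tilde n\|_{L^2}^2\|\rho_x\|_{L^2}^2\le C\Delta^3\eta\,\epsilon^{-2}.
\]
Thus $A^4\le C\{\Delta^4+A(\Delta^3T)^2+\Delta^5T\}$, and so
\[
A\le C\{\Delta+(\Delta^3T)^{2/3}+(\Delta^5T)^{1/4}\}.
\]
For small $c_0$ and $\Delta$ this is below $A_0/2$. By continuity, the bound holds on all of $[0,T]$. Now $\Delta\le(\Delta^3T)^{2/3}$, and $(\Delta^5T)^{1/4}$ is a weighted geometric mean of the two terms in the braces of (\ref{uncond}). This proves (\ref{uncond}).

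For $K=1/(4\rho)$, system (\ref{ek}) is the hydrodynamic form of
\begin{equation}\label{nls}
i\psi_t=-\tfrac12\psi_{xx}+h(|\psi|^2)\psi,\qquad \rho=|\psi|^2,\quad u=(\arg\psi)_x .
\end{equation}
Subtract from $\psi$ a smooth function equal to the two exact plane waves for $\pm x\ge1$. The difference solves a semilinear Schr\"odinger equation with a smooth compactly supported source. The usual contraction argument gives a solution in every $H^k$, which continues as long as $|\psi|$ stays in a compact subset of $(0,\infty)$. The bound on $A$ ensures this up to time $T$. \hfill$\Box$

\medskip\noindent{\bf Example:} {\it Shock tube for a power nonlinearity.} Take $h=\rho^q$, $q>0$, in (\ref{nls}), with $u^\pm=0$ in the original variables. Here $\gamma=(q+2)/2$. For $\Delta^{-3/2}\le t\ll\Delta^{-3}$, the mean state between the two waves is given, up to $o(\Delta^3)$, by
\[
\rho^{q/2}=\tfrac12\big\{(\rho^-)^{q/2}+(\rho^+)^{q/2}\big\},\qquad
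u=q^{-1/2}\big\{(\rho^-)^{q/2}-(\rho^+)^{q/2}\big\}.
\]
The entropy solution of the Euler equations misses this state by an amount of order $\Delta^3$.

\section{The simple dispersive shock}

We now take a single compression wave: $\gamma>0$, $U^-=U^m$ and $\rho^+=1-\Delta$. We fix $M$ and consider solutions with
\begin{equation}\label{hyp}
A\le M\Delta,\qquad T\ge\Delta^{-3}.
\end{equation}
Then $\eta=O(\Delta^4)$. Constants may now depend on $M$, and $o(\cdot)$ refers to $\Delta\to0$. We keep the scaled variables of Section 3. From (\ref{P}) and (\ref{E}),
\begin{equation}\label{pseudo}
\int\big([2b^2+N]+D\big)\,dx=O(\epsilon\Delta^2).
\end{equation}
Since now $\bar b=O(\Delta^2)$ everywhere, Lemma 1 gives
\begin{equation}\label{ball}
\int(\tilde b^2+D)\,dx\le C\Delta^4 .
\end{equation}

\subsection{Width and ``entropy'' conditions}

Without a modulation ansatz, the edges have to be defined with a tolerance $\kappa\in(0,1)$. We say that $[s^-,s^+]$ {\it contains the transition} if, at $t=1$,
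\begin{equation}\label{edge}
\int_{-\infty}^{s^-}(\rho-\rho^-)^2dx+\int_{s^+}^\infty(\rho-\rho^+)^2dx\le\kappa\Delta^3 .
\end{equation}
Let $V_r^\pm=V_r(U^\pm)$ and $\sigma=\frac12(V_r^-+V_r^+)=1-\frac12\gamma\Delta+O(\Delta^2)$.

\medskip\noindent{\bf Theorem 3.} {\it Assume (\ref{hyp}), with $\Delta$ small. The interval $|x-1|\le C\Delta/\kappa$ contains the transition. Given $\mu>0$, if $\kappa$ and $\Delta$ are small enough, then every interval containing the transition satisfies
\[
s^-\le\sigma+\mu\Delta,\qquad s^+\ge\sigma-\mu\Delta,\qquad s^+-s^-\ge\Delta/C .
\]}

For $\mu<\gamma/2$ we obtain El's inequalities $s^-<V_r^-$, $s^+>V_r^+$ and $s^+>s^-$. The first assertion shows that $s^-$ can also be taken greater than $V_l(U^-)=-1$.

\medskip\noindent{\it Proof.} {\it Upper bound.} On each side of $x=t$ the density $\tilde n\tilde u=\tilde a^2-\tilde b^2$ is conserved, with flux
\[
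\tilde n\tilde u+2\tilde b^2+O(A|\tilde z|^2)+\tilde nB+D .
\]
We test this law with $W(x-t)$. Here $W\ge0$ is bounded, vanishes on $[-\Delta,\Delta]$, is comparable to $\min(|x|,1)$ for $|x|\ge2\Delta$, and satisfies $|W'|\le C$, $|W''|\le C/\Delta$. The initial value is zero. By (\ref{L1a}) and (\ref{ball}), the time derivative is $O(\Delta^4+\epsilon\Delta^{-1}\Delta^{3/2}\Delta^2)=O(\Delta^4)$. Therefore
\begin{equation}\label{loc}
\int\min(|x-t|,1)\,|\tilde z|^2dx\le C\Delta^4 ,
\end{equation}
which gives the first assertion.

{\it A one-sided bound.} Put $\Phi=\int_{-\infty}^xa\,dx$. Then
\[
\Phi_t+a+\tfrac12\gamma a^2+e=0,\qquad e=\tfrac12B+O(|b||z|+|n|^3).
\]
For any constant $a_0$ it follows that $\Phi_t+(1+\gamma a_0)\Phi_x\le\frac12\gamma a_0^2-e$. With $L=\Delta^{5/4}$, the bounds (\ref{L1a}) and (\ref{ball}) give $\theta_L*e=O(\Delta^{7/2}/L)=o(\Delta^2)$ and $\Phi-\theta_L*\Phi=o(\Delta^2)$. Initially $\Phi=\min(0,a^+x)+o(\Delta^2)$, where $a^+=-\Delta+O(\Delta^2)$. We mollify and integrate along straight lines, first with $a_0=0$ and then with $a_0=a^+$. This gives
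\begin{equation}\label{sub}
\Phi(x,1)\le\min\{0,\ a^+(x-\sigma)\}+o(\Delta^2).
\end{equation}

{\it Position of the edges.} Comparing (\ref{edge}) with (\ref{L1a}) gives $s^-\le1+C\Delta$ and $s^+\ge1-C\Delta$. So for large $R$ the interval $[s^--2R\Delta,\,s^--R\Delta]$ lies to the left of the layer, where $\Phi=Z_a$. By (\ref{L1c}), the mean of $\Phi$ over this interval is $O(\Delta^2/R)$. By (\ref{edge}) and (\ref{ball}), $\Phi(s^-)$ differs from that mean by $O(\Delta^2\sqrt{R(\kappa+\Delta)})$. To the right of the layer $\Phi=Z_a+a^+(x-\sigma)+O(\Delta^3)$, and the same argument applies. Given $\omega>0$, we choose $R$, then $\kappa$, then $\Delta$, so that
\begin{equation}\label{ends}
|\Phi(s^-)|+|\Phi(s^+)-a^+(s^+-\sigma)|\le\omega\Delta^2 .
\end{equation}
Together with (\ref{sub}), this gives the first two inequalities.

{\it Lower bound.} Lemma 3 with $\varphi=1$, and the conservation of $\int[a]\,dx$, give
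\begin{equation}\label{stored}
\int a(a-a^+)\,dx=\int_\Gamma a(a-a^+)\,dV_r+O(\Delta^4)=\tfrac16\gamma\Delta^3+O(\Delta^4).
\end{equation}
By (\ref{ball}), (\ref{edge}) and (\ref{ends}), the two half-lines outside $[s^-,s^+]$ contribute $O((\kappa+\omega+\Delta)\Delta^3)$. Since $a=n-b$ and $|n|\le M\Delta$, the interval itself contributes at most $C\Delta^2(s^+-s^-)+C\Delta^4$. Hence $s^+-s^-\ge\Delta/C$. \hfill$\Box$

\subsection{The fourth-order defect}

If the transition relation were exact, the state behind the shock would be $U^-$, where $b=0$. Fix a smooth non-increasing function $\varphi$ with $\varphi=1$ on $(-\infty,-2]$, $\varphi=0$ on $[\frac12,\infty)$ and $\varphi'<0$ on $[-1,0]$.

\medskip\noindent{\bf Theorem 4.} {\it Given $\gamma>0$, $K$, $C_0$ and $M$, there is $h_*$ with the following property. If $|h'''(1)|\ge h_*$ and $\Delta$ is small enough, depending on $h$, then every solution satisfying (\ref{hyp}) has $|\int\varphi\,b(x,1)\,dx|\ge\Delta^4$.}

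\medskip\noindent{\it Proof.} Put $E(t)=\int(D+2\tilde b^2)\,dx$.

{\it Step 1. The cubic mean.} Write $2b^2+N=\frac13\gamma n^3+g$, where $g=2b^2-2n(n-b)b+O(n^4)$. In the variables $(n,b)$ we have $g_n(\bar z)=O(\Delta^3)$, $g_b(\bar z)=O(\Delta^2)$ and
\[
R_g=2\tilde b^2+O\big(\Delta|\tilde n\tilde b|+\Delta\tilde b^2+\Delta^2\tilde n^2\big).
\]
Compare $Z_b(t,t)$ with its mean over an adjacent interval of length $d=\Delta^{2/3}$. By (\ref{L1c}) and (\ref{ball}),
\[
\int_t^\infty\tilde b\,dx=O(\Delta^3/d+\Delta^2\sqrt d)=o(\Delta^2).
\]
So (\ref{dec}) gives $\int[g]\,dx=2\int\tilde b^2dx+o(\Delta^4)$. By (\ref{pseudo}), $\int[n^3]\,dx=-3E/\gamma+o(\Delta^4)$.

For smooth compactly supported $w$ we also have $\int(w(x)-w(t))[n^3]\,dx=O(\Delta^5)$. Indeed, the linear term in (\ref{dec}) is controlled by (\ref{L1c}) after an integration by parts. The remainder is controlled by (\ref{loc}), and $w(x)-w(t)=O(\Delta)$ in the layer. Thus
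\begin{equation}\label{cubic}
\int w[n^3]\,dx=-\frac3\gamma\,w(t)E(t)+o(\Delta^4).
\end{equation}

{\it Step 2. A lower bound for $E$.} We claim that $\int_0^{1/2}E\,dt\ge c_1\Delta^4$ for small $\Delta$, where $c_1>0$ depends only on $\gamma$, $K$, $C_0$ and $M$. Suppose not. Then there is a sequence of laws $h$ and solutions with $\Delta^{-4}\int_0^{1/2}E\,dt\to0$, and with $\Delta\to0$ as fast as we wish relative to the laws. Put
\[
y=\frac{x-t}{\gamma\Delta},\qquad v=\frac n\Delta,\qquad \nu=\frac{\epsilon}{\Delta^{3/2}} .
\]
Then $|v|\le M$. On $0\le t\le\frac12$ we have $\nu v_y\to0$ in $L^2$ and $(b^2+D)/\Delta^3\to0$ in $L^1_{\rm loc}$. The laws for $a$ and $P$ take the form
\[
(v+e_1)_t+(\tfrac12v^2+e_2)_y=\nu(e_3)_{yy},\qquad
(v^2+e_4)_t+(\tfrac23v^3+e_5)_y=\nu(e_6)_{yy},
\]
with all $e_j\to0$ in $L^1_{\rm loc}$.

Mollify in $y$ at scale $\nu$. The right sides become $y$-derivatives of terms tending to zero in $L^1_{\rm loc}$. Each power of $v$ changes by $O(\nu\|v_y\|_{L^2})$ in $L^2$. Hence the bounded fields $(v,\frac12v^2)$ and $(v^2,\frac23v^3)$ have divergences tending to zero in $W^{-1,1}_{\rm loc}$. For two such fields the determinant passes to weak limits, by the div--curl lemma in the form of \cite{cdm}. Denoting weak limits along a subsequence by bars, we get
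\[
\overline{v^4}-4\,\overline v\,\overline{v^3}+3\big(\overline{v^2}\big)^2=0 .
\]
The left side is half the mean of $(v_1-v_2)^4$, where $v_1$, $v_2$ are drawn independently from the Young measure. So $v$ converges strongly.

The limit satisfies both $v_t+(\frac12v^2)_y=0$ and $(v^2)_t+(\frac23v^3)_y=0$, with initial value $0$ for $y<0$ and $-1$ for $y>0$. A bounded weak solution of the Hopf equation that satisfies the entropy inequality for $v^2$ is the entropy solution \cite{panov,dow}. So $v$ is a shock of speed $-\frac12$. The second law requires the speed $-\frac23$, a contradiction.

{\it Step 3. The emitted wave.} In (\ref{dual}), $f_-$ is the sum of a quadratic form, $h'''(1)n^3/12$, and a function of $n$ that is $O(n^4)$. The last part contributes $O(\Delta^5)$, by (\ref{dec}) and (\ref{L1a}). The quadratic form, $B$ and the initial value contribute at most $C_1\Delta^4$. By the Remark after Lemma 4, $C_1$ is independent of $h'''(1)$ once $\Delta$ is small. By (\ref{cubic}), the remaining part contributes
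\[
-\frac{h'''(1)}{4\gamma}\int_0^1|\varphi'(2t-1)|\,E(t)\,dt+o(\Delta^4).
\]
By Step 2, its modulus exceeds $(C_1+1)\Delta^4$ when $|h'''(1)|$ is large and $\Delta$ is small. Finally, $b^*(\cdot,1)=0$ on the support of $\varphi$. \hfill$\Box$

\section{Limits of the results}

The results concern weak shocks. They give the order of the width of the transition, but they do not prove El's formulas for the two edge speeds.

Beyond times of order $\Delta^{-3}$ the bound on the density is a hypothesis. By then the oscillations hold enough energy to form a solitary wave of finite depth, and our estimates do not exclude this. The hypothesis is much weaker than the Whitham description, which itself predicts $A=O(\Delta)$. Theorem 4 should accordingly be read as an alternative: for the stated pressure laws, either the amplitude bound or the exact transition relation fails.

Existence on the time interval of Theorem 2 has been shown here for (\ref{nls}). For other $K$, the theorems apply to any smooth solution for as long as it exists.

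Positive dispersion is essential in Lemma 2, where short waves and wrong-way waves enter with the same sign. For negative dispersion they enter with opposite signs. The ion-acoustic example of \cite{el} is therefore not covered.

\section{Conclusions}

For weak steps in the Euler--Korteweg system, the dispersive shock transition relation follows from four conservation laws and does not depend on the local form of the oscillations. The mean flow agrees weakly with the overturned fan through third order in the jump, which is the order at which the relation departs from the Rankine--Hugoniot conditions. This holds with no hypothesis on the amplitude for $\Delta^{-3/2}\le t\ll\Delta^{-3}$, and at all later times if the density excursions remain $o(1)$. If they remain of the order of the jump, the error is $O(\Delta^4)$, the transition has width of order $\Delta t$, and the ``entropy'' inequalities hold. Under that bound the exponent four cannot be raised for general pressure laws.

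\end{document}
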